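# Double shuffle and Kashiwara-Vergne Lie algebras via a single equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof that the double shuffle Lie algebra $\mathfrak{ds}$ embeds in the Kashiwara-Vergne Lie algebra $\mathfrak{krv}_2$. Both conditions defining $\mathfrak{krv}_2$ follow from one linear equation. After a change of variables, this equation expresses exactly the stuffle relations in which one factor has depth one.

## §1. Definitions and statement of results

We work in the free associative algebra $\mathbb Q\langle x,y\rangle$. Its Lie polynomials form the Lie algebra $\mathrm{Lie}[x,y]$, whose degree $n$ part is $\mathrm{Lie}_n[x,y]$. The coefficient of a word $w$ in a polynomial $p$ is written $(p|w)$, and this pairing is extended bilinearly. When $p$ has no constant term, we split it according to its last or first letter:
$$p=p_xx+p_yy=xp^x+yp^y.$$

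The words ending in $y$ are the non-empty products of the elements $y_m=x^{m-1}y$, $m\ge1$. Their stuffle product is determined by $st(1,u)=st(u,1)=u$ and
$$st(y_iu,y_jv)=y_i\,st(u,y_jv)+y_j\,st(y_iu,v)+y_{i+j}\,st(u,v).$$

**Definition 1.1.** An element $f\in\bigoplus_{n\ge3}\mathrm{Lie}_n[x,y]$ belongs to the *double shuffle Lie algebra* $\mathfrak{ds}$ if $(f|st(u,v))=0$ whenever $u,v$ are words ending in $y$, at least one of which is not a power of $y$.

For $f\in\mathrm{Lie}[x,y]$, let $D_f$ be the derivation $x\mapsto0$, $y\mapsto[y,f]$. The Jacobi identity gives
$$[D_f,D_g]=D_{\{f,g\}},\qquad\text{where}\quad\{f,g\}=[f,g]+D_f(g)-D_g(f).\tag{1.1}$$
Racinet [R] proved that $\mathfrak{ds}$ is closed under $\{\,,\}$. We need his theorem only in order to speak of $\mathfrak{ds}$ as a Lie algebra.

Let $tr$ be the projection of $\mathbb Q\langle x,y\rangle$ onto its quotient by the span of the elements $ab-ba$.

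**Definition 1.2.** Given $F,G\in\mathrm{Lie}_n[x,y]$, write $D_{F,G}$ for the derivation $x\mapsto[x,G]$, $y\mapsto[y,F]$. It is *special* if
$$[x,G]+[y,F]=0,\tag{1.2}$$
and it satisfies the *trace formula* if, for some constant $A$,
$$tr(F_yy+G_xx)=A\,tr\bigl((x+y)^n-x^n-y^n\bigr).\tag{1.3}$$
The derivations with both properties, for all $n\ge1$, span the *Kashiwara-Vergne Lie algebra* $\mathfrak{krv}_2$ of Alekseev and Torossian [AT].

Finally, write $\partial_x$ for the derivation $x\mapsto1$, $y\mapsto0$, and put
$$s(h)=\sum_{i\ge0}\frac{(-1)^i}{i!}\,\partial_x^i(h)\,y\,x^i.\tag{1.4}$$
Our purpose is to prove the following result, the main theorem of Schneps's article [S1].

**Theorem 1.1.** *For $\tilde f\in\mathfrak{ds}$, put $F=\tilde f(-x-y,-y)$ and $G=s(F^x)$. Then $G$ is a Lie polynomial, and $\tilde f\mapsto D_{F,G}$ is an injective homomorphism of Lie algebras*
$$\mathfrak{ds}\hookrightarrow\mathfrak{krv}_2.$$

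**Remark.** It is enough to show that $G$ is Lie and that (1.2) and (1.3) hold. To see this, let $\sigma$ be the automorphism $x\mapsto-x-y$, $y\mapsto-y$, so that $F=\sigma(\tilde f)$. The derivation $\sigma D_{\tilde f}\sigma^{-1}$ kills $x+y$ and sends $y$ to $[y,F]$. By (1.2) it equals $D_{F,G}$, so (1.1) shows that the map preserves brackets. It is injective because the only Lie polynomials commuting with $y$ are the multiples of $y$.

The whole proof passes through one equation, which involves the following operator.

**Definition 1.3.** Equip $\mathbb Qx\oplus\mathbb Qy$ with the commutative bilinear product
$$x\circ x=x,\qquad y\circ y=y,\qquad x\circ y=y\circ x=0,$$
whose unit is $x+y$. The *contraction* $\mu$ is the linear operator on $\mathbb Q\langle x,y\rangle$ given on products of linear forms by
$$\mu(\ell_1\cdots\ell_m)=\sum_{j=1}^{m-1}\ell_1\cdots\ell_{j-1}\,(\ell_j\circ\ell_{j+1})\,\ell_{j+2}\cdots\ell_m.\tag{1.5}$$
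Thus $\mu$ sends a word to the sum over all ways of merging two equal adjacent letters. A merge changes neither the first letter of the word nor the set of letters occurring in it.

**Theorem 1.2.** *Let $n\ge3$ and $\tilde f\in\mathrm{Lie}_n[x,y]$. Put $F=\tilde f(-x-y,-y)$ and $G=s(F^x)$. The following conditions are equivalent.*

*i) We have $(\tilde f|st(y_k,v))=0$ for all $k\ge1$ and all words $v$ ending in $y$, except possibly when $k=1$ and $v$ is a power of $y$.*

*ii) There is a constant $c$ such that*
$$\mu(yF)=c\,y\bigl((x+y)^{n-1}-y^{n-1}\bigr).\tag{1.6}$$

*iii) $G$ is a Lie polynomial, and $D_{F,G}$ is special and satisfies the trace formula.*

For example, $F=[x,[x,y]]$ gives $\mu(yF)=yx^2+yxy+y^2x$, which is (1.6) with $c=1$.

In [S1], the two defining properties of $\mathfrak{krv}_2$ come from two separate sources. The trace formula is deduced from a theorem of Carr and Schneps [CS] on cyclic sums of coefficients, together with a parity theorem. Specialness is deduced from Ecalle's "senary relation", which was stated in [E] without a full proof. Specialness was established in 2025 by Schneps [S2] and Kawamura [Ka], using mould theory, and by Enriquez and Furusho [EF], using descriptions of the double shuffle group as a stabilizer. The shortest earlier argument known to us is that of Ren [Re], who computes the antipode of the stuffle Hopf algebra and applies a lemma on lexicographically smallest words. It also yields the formula $G=F-\tilde f(x,-y)$, which we neither use nor prove, but it leaves the trace formula to the earlier papers.

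Here both properties are read off from (1.6), by reversing words and by rotating them. No moulds, stuffle coproduct or regularization are needed, nor is the theorem of [CS], and the parity theorem comes out along the way.

Several ingredients have antecedents. The equivalence of i) and iii) is the Lie algebra form of a theorem of Kawamura and Maesaka [KM], obtained there with Ecalle's flexion theory. The operator $\mu$ is the "reduced coaction", whose link with the trace formula comes from [AKKN] and was developed by Kuno [Ku] and by Howarth and Ren [HR]. The latter compare an equation of the same type as (1.6) with the double shuffle relations by means of polylogarithms, and derive the trace formula from it when specialness is assumed. Proposition 2.4 is a version of that derivation. Lemma 2.1 and the idea of applying $\partial_x$ to the stuffle relations are due to Racinet [R]; Anzawa [An] also uses this idea in connection with the senary relation. Proposition 2.3 is part of [S1, theorem 2.1], with a shorter proof. What we believe to be new is the observation that (1.6) by itself forces specialness, and the direct derivation of (1.6) from the stuffle relations.

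The equivalence of ii) and iii) is proved in §2, and that of i) and ii) in §3. These proofs use nothing from the papers just cited.

## §2. Characterizing Kashiwara-Vergne derivations

Let $anti$ be the linear operator that writes each word backwards. We use two standard facts.

- If $p\in\mathrm{Lie}_n[x,y]$ with $n\ge2$, then $\partial_x(p)=0$, $anti(p)=(-1)^{n-1}p$ and $(p|x^n)=(p|y^n)=0$. Moreover, the part of $p$ of degree one in $x$ is a multiple of $ad(y)^{n-1}(x)$. All of this follows by induction on brackets.
- There is a degree-preserving linear projection $\Pi$ of $\mathbb Q\langle x,y\rangle$ onto $\mathrm{Lie}[x,y]$ that commutes with $ad(x)$. Indeed, by the Poincaré-Birkhoff-Witt theorem, symmetrization $S(\mathfrak g)\to U(\mathfrak g)$ is an isomorphism of $\mathfrak g$-modules [D, 2.4.10]. Take $\mathfrak g=\mathrm{Lie}[x,y]$ and project onto $S^1(\mathfrak g)$.

**Notation.** Let $W$ be the subalgebra spanned by $1$ and the words ending in $y$. It is freely generated by the $y_m$, and it is stable under $\partial_x$. Every polynomial can be written uniquely as $p=\sum_{i\ge0}p_ix^i$ with $p_i\in W$. From now on $n\ge3$, and we set $P=(x+y)^{n-1}-y^{n-1}$.

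**Lemma 2.1.** *For any polynomial $h$, the element $s(h)$ is the unique polynomial $p$ without constant term such that $\partial_x(p)=0$ and $p_y=h$.*

**Proof.** In terms of the expansion $p=\sum p_ix^i$, the conditions say that $p_0=hy$ and $(i+1)p_{i+1}=-\partial_x(p_i)$ for all $i\ge0$. The solution of this recursion is (1.4). $\diamondsuit$

**Proposition 2.2.** *If $F\in\mathrm{Lie}_n[x,y]$ satisfies (1.6), then $F_y=F^y$. If moreover $n$ is even, then $c=0$.*

**Proof.** The operator $anti$ commutes with $\mu$ and fixes $P$. Applying it to $\mu(yF)=c\,yP$ therefore gives $\mu(Fy)=(-1)^{n-1}c\,Py$. On the other hand, by (1.5),
$$\mu(yF)=y\bigl(\mu(F)+F^y\bigr),\qquad\mu(Fy)=\bigl(\mu(F)+F_y\bigr)y.$$
Cancelling the outer $y$ in each equation and subtracting, we find
$$F^y-F_y=\kappa P,\qquad\kappa=\bigl(1+(-1)^n\bigr)c.\tag{2.1}$$

It remains to see that $\kappa=0$. The words of $[F,y]$ that begin and end with $y$ add up to $y(F^y-F_y)y=\kappa\,yPy$. Since $n\ge3$, both $y^{n-1}xy$ and $y^{n-2}xy^2$ thus have coefficient $\kappa$ in $[F,y]$. But the part of $[F,y]$ of degree one in $x$ has the form
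$$\gamma\,ad(y)^n(x)=\gamma\sum_{j=0}^n(-1)^j\binom nj\,y^{n-j}xy^j.$$
Hence $\kappa=-n\gamma=\binom n2\gamma$, which forces $\gamma=\kappa=0$. $\diamondsuit$

**Proposition 2.3.** *If $F\in\mathrm{Lie}_n[x,y]$ and $F_y=F^y$, then $G=s(F^x)$ lies in $\mathrm{Lie}_n[x,y]$ and $D_{F,G}$ is special.*

**Proof.** By lemma 2.1, $\partial_x(G)=0$ and $G_y=F^x$. So $K=[x,G]+[y,F]$ satisfies $\partial_x(K)=0$ and
$$K_y=xG_y+yF_y-F=xF^x+yF^y-F=0.$$
The same lemma gives $K=0$, which is (1.2).

In particular $[x,G]$ is a Lie polynomial, so $[x,\Pi(G)]=\Pi([x,G])=[x,G]$. Comparing the words ending in $y$, we get $\Pi(G)_y=G_y=F^x$. As $\Pi(G)\in\mathrm{Lie}_n[x,y]$ is killed by $\partial_x$, lemma 2.1 shows that $\Pi(G)=s(F^x)=G$. $\diamondsuit$

**Proposition 2.4.** *Let $F,G\in\mathrm{Lie}_n[x,y]$ be such that $D_{F,G}$ is special. Then (1.6) holds with the constant $c$ if and only if (1.3) holds with $A=c/n$.*

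**Proof.** Let $\rho$ be the operator that moves the first letter of a word to the end. On polynomials of degree $n$, the operator $N=1+\rho+\cdots+\rho^{n-1}$ has the same kernel as $tr$, because it factors through $tr$ and $tr(N(p))=n\,tr(p)$.

Equation (1.2) says that the polynomial
$$\Phi=xG+yF=Gx+Fy,$$
of degree $n+1$, is fixed by $\rho$. In this degree, write $\mu=\mu_1+\cdots+\mu_n$, where $\mu_j$ is the $j$-th term of (1.5). For $j<n$ we have $\mu_j\rho=\rho\mu_{j+1}$, so $\mu_j(\Phi)=\rho^{n-j}\mu_n(\Phi)$. Since $\mu_n(Gx+Fy)=G_xx+F_yy$, summing over $j$ gives
$$\mu(\Phi)=N(G_xx+F_yy).$$
Put $Q=(x+y)^n-x^n-y^n$. Then $N(Q)=nQ$, and so
$$N\Bigl(G_xx+F_yy-\frac cn\,Q\Bigr)=\mu(xG)+\mu(yF)-cQ.\tag{2.2}$$

Thus (1.3) holds with $A=c/n$ exactly when the polynomial (2.2) vanishes. This polynomial is fixed by $\rho$, and its coefficient of $x^n$ is $n(G|x^n)=0$. Every other word of degree $n$ has a rotation beginning with $y$. So (2.2) vanishes if and only if its part beginning with $y$ does, and that part is $\mu(yF)-c\,yP$. $\diamondsuit$

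## §3. Proofs of theorems 1.2 and 1.1

Set $y_0=1$, and $y_m=0$ for $m<0$. With this convention, $\partial_x(y_m)=(m-1)y_{m-1}$ for every integer $m$. For $k\ge1$, define a linear operator $d_k$ on $\mathbb Q\langle x,y\rangle$ by
$$d_k(y_{m_1}\cdots y_{m_r}x^i)=\sum_{j=1}^r y_{m_1}\cdots y_{m_j-k}\cdots y_{m_r}\,x^i\qquad(m_1,\dots,m_r\ge1).$$
In other words, $d_k$ is the derivation $y_m\mapsto y_{m-k}$ of $W$, extended by $d_k(wx^i)=d_k(w)x^i$ for $w\in W$. We will express both i) and ii) in terms of $d_1$.

**Proposition 3.1.** *An element $\tilde f\in\mathrm{Lie}_n[x,y]$ satisfies condition i) of theorem 1.2 if and only if $d_1(\tilde f)$ is a linear combination of $x^{n-1}$ and $y^{n-1}$.*

**Proof.** Let $v$ be a word ending in $y$, written in the $y_m$. By the stuffle recursion, $st(y_k,v)$ is the sum over all ways of either inserting a factor $y_k$ into $v$ or raising one index of $v$ by $k$. The operator $d_k$ is the sum over the opposite moves, so
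$$(\tilde f\,|\,st(y_k,v))=(d_k(\tilde f)\,|\,v).\tag{3.1}$$

Next, we have
$$d_k\partial_x-\partial_xd_k=k\,d_{k+1}.\tag{3.2}$$
Indeed, on $W$ both sides are derivations, and they agree on $y_m$ because $(m-1)-(m-k-1)=k$. The identity extends to the elements $wx^i$, since the two terms $i\,d_k(w)x^{i-1}$ on the left cancel.

Put $R=d_1(\tilde f)$. As $\partial_x(\tilde f)=0$, equation (3.2) gives $\partial_x^i(R)=(-1)^i\,i!\,d_{i+1}(\tilde f)$ by induction on $i$. By (3.1), condition i) is therefore equivalent to the following statement:

$(*)$ *No word ending in $y$ other than $y^{n-1}$ occurs in $R$, and no word ending in $y$ occurs in $\partial_x^i(R)$ for $i\ge1$.*

Any linear combination of $x^{n-1}$ and $y^{n-1}$ satisfies $(*)$. Conversely, assume $(*)$ and write $R=\sum_{i=0}^{n-1}R_ix^i$, with $R_i\in W$ of degree $n-1-i$. Then $R_0$ is a multiple of $y^{n-1}$, so $\partial_x(R_0)=0$. Suppose that $1\le i\le n-2$ and that $R_j=0$ for $0<j<i$. By the Leibniz rule, the part of $\partial_x^i(R)$ ending in $y$ is $i!\,R_i$, so $R_i=0$ too. By induction $R=R_0+R_{n-1}x^{n-1}$, where $R_{n-1}$ is a constant. $\diamondsuit$

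**Lemma 3.2.** *Put $e=x+y$. For every polynomial $p$,*
$$\mu\bigl(y\,p(e,y)\bigr)=y\,q(e,y),\qquad\text{where}\quad q=d_1(p)+\partial_x(p).$$

**Proof.** We may take $p=y_{m_1}\cdots y_{m_r}x^i$. Apply (1.5) to
$$y\,p(e,y)=y\,e^{m_1-1}y\cdots e^{m_r-1}y\,e^i,$$
using that $e$ is the unit of $\circ$ and that $y\circ y=y$. Each pair of adjacent factors lies in exactly one of the segments $ye^{m_j-1}y$, or else in the final segment $ye^i$.

A segment $ye^{m-1}y$ contains $m$ pairs. Contracting any of them gives $ye^{m-2}y$ if $m\ge2$, and $y$ if $m=1$. The total effect on $p$ is to replace the factor $y_m$ by $m\,y_{m-1}=(d_1+\partial_x)(y_m)$. Likewise, the $i$ pairs in the final segment replace $x^i$ by $ix^{i-1}=\partial_x(x^i)$. These contributions add up to $q$. $\diamondsuit$

**Proof of theorem 1.2.** Put $R=d_1(\tilde f)$. We have $F=(-1)^n\tilde f(x+y,y)$ and $\partial_x(\tilde f)=0$, so lemma 3.2 gives
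$$\mu(yF)=(-1)^n\,y\,R(x+y,y).\tag{3.3}$$
Hence (1.6) is equivalent to
$$R=(-1)^nc\,(x^{n-1}-y^{n-1}).\tag{3.4}$$

By proposition 3.1, ii) thus implies i). Conversely, i) gives $R=\alpha x^{n-1}+\beta y^{n-1}$. The coefficient of $y^n$ in (3.3) is $n(F|y^n)=0$ on the left and $(-1)^n(\alpha+\beta)$ on the right. So $\beta=-\alpha$, and (3.4) holds with $c=(-1)^n\alpha$.

Propositions 2.2, 2.3 and 2.4, applied in this order, show that ii) implies iii). Proposition 2.4 also shows that iii) implies ii). $\diamondsuit$

**Proof of theorem 1.1.** The stuffle product is homogeneous, so $\mathfrak{ds}$ is spanned by its homogeneous elements. Such an element satisfies i), which is the case $u=y_k$ of definition 1.1. By theorem 1.2 it satisfies iii), that is, $G$ is Lie and $D_{F,G}\in\mathfrak{krv}_2$. By the remark in §1, the resulting linear map is injective and preserves brackets. $\diamondsuit$

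**Remark.** The coefficient of $x^{n-1}$ in $R$ is $(\tilde f|yx^{n-1})=(-1)^{n-1}(\tilde f|x^{n-1}y)$. By (3.4), the constant in the trace formula is therefore
$$A=-\frac1n\,(\tilde f|x^{n-1}y),$$
and proposition 2.2 recovers the known vanishing of $(\tilde f|x^{n-1}y)$ for even $n$. Also, in terms of $\tilde f$, the equality $F_y=F^y$ reads $\tilde f_x+\tilde f_y=\tilde f^x+\tilde f^y$. This is Ecalle's senary relation, as translated in [S1, theorem 3.3].

## §4. The prounipotent groups

Let $DS$ and $KRV_2$ be the double shuffle and Kashiwara-Vergne groups. By [R] and [AT], they are the prounipotent groups whose Lie algebras are the degree completions of $\mathfrak{ds}$ and $\mathfrak{krv}_2$. As in [S1], the group version of theorem 1.1 follows formally.

**Corollary 4.1.** *The map of theorem 1.1 exponentiates to an injective group homomorphism $DS\hookrightarrow KRV_2$.*

**Proof.** The map preserves degrees, so it extends to a continuous injective homomorphism of the completed Lie algebras. On both sides the exponential is a bijection that carries the Campbell-Hausdorff product to the group law. $\diamondsuit$
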